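# When is gap labelling sharp on the strip?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wu proved that the gap labels of an ergodic Schrödinger operator with $m\times m$ matrix potential lie in $\mathfrak A\cap[0,m]$, where $\mathfrak A$ is the Schwartzman group. We strengthen this inclusion to an equality for generic continuous potentials over a strictly ergodic base of finite dimension $d$, provided $m\le2$ or $d\le3$. This condition is optimal. For all $m\ge3$ and $d\ge4$, there are open sets of $d$-frequency quasi-periodic potentials whose spectrum contains an interval. For all $m$ and $d$, we identify the exact obstruction to opening a gap, on an open dense set of potentials.

## 1. Introduction

Let $T$ be a minimal, uniquely ergodic homeomorphism of an infinite compact metric space $\Theta$. Let $\mu$ be its invariant measure and $d$ the covering dimension of $\Theta$. Fix $C\in GL(m,\mathbb C)$. For $f\in\mathcal P=C^0(\Theta,\mathrm{Her}_m)$, consider
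$$(H_{f,\theta}u)_n=C^*u_{n-1}+f(T^n\theta)u_n+Cu_{n+1}\qquad\text{on }\ell^2(\mathbb Z,\mathbb C^m).$$
Write $\Sigma_f$ for the spectrum and $\mathcal N_f:\mathbb R\to[0,1]$ for the integrated density of states. The set of gap labels is
$$\mathcal L(f)=\{m\mathcal N_f(E):E\in\mathbb R\setminus\Sigma_f\}.$$

The Schwartzman group $\mathfrak A$ is the countable group of mean winding numbers of continuous maps $X\to S^1$, where $X$ is the suspension of $T$. Equivalently, it consists of the numbers $\int\phi\,d\mu$, where $\phi:\Theta\to\mathbb R$ and $\psi:\Theta\to S^1$ are continuous and $e^{2\pi i\phi}=\psi\circ T/\psi$.

### Previous results

Extending Johnson's theorem [J], Li and Wu [LW, Theorem 1.1] proved, for any fully supported ergodic measure, that
$$\mathcal L(f)\subset\mathfrak A\cap[0,m].\tag{1}$$
Band and Sofer [BS] proved analogous inclusions for decorated graphs.

For $m=1$, Avila, Bochi and Damanik [ABD] proved that (1) is generically an equality when $T$ is strictly ergodic and has a non-periodic finite-dimensional factor. Damanik and Li [DL] treated scalar Jacobi and CMV matrices. Recent "all gaps open" theorems in higher regularity, such as [LXZ] and [WY], concern scalar operators and their duals. I know of no earlier result deciding whether (1) is generically sharp for $m\ge2$, even over a circle rotation.

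### New results

**Theorem A.** Suppose that $d\le3$, or that $m=2$ and $d<\infty$, or that $m=1$. Then
$$\mathcal L(f)=\mathfrak A\cap[0,m]$$
for all $f$ in a dense $G_\delta$ subset of $\mathcal P$.

For $m=1$, this removes the factor hypothesis from the generic statement in [ABD].

**Theorem B.** Let $T$ be a minimal translation of $\mathbb T^d$, with $d\ge4$ and $m\ge3$. For every $C$ there are a nonempty open set $\mathcal U\subset\mathcal P$ and a nondegenerate interval contained in $\Sigma_f$ for all $f\in\mathcal U$. If $C$ is normal, for instance $C=I$, then $\mathcal U$ can be chosen inside any neighbourhood of $0$.

**Corollary.** For every minimal translation of $\mathbb T^d$ and every $C$, the following are equivalent:

1. Generically, all gaps allowed by (1) are open.
2. Generically, the spectrum is a Cantor set.
3. $m\le2$ or $d\le3$.

Both theorems come from one obstruction. At each energy in the spectrum, the transfer cocycle has a centre bundle of some rank $2p\ge2$. Section 2 defines *Lagrangian fields* in this bundle and their *drift*. Put $\mathcal O_\ell=\{f:\ell\in\mathcal L(f)\}$.

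**Theorem C.** Suppose $d<\infty$ or $m=1$. There is an open dense set $\mathcal R\subset\mathcal P$ with the following property. Let $f\in\mathcal R$ and $\ell\in(0,m)\setminus\mathcal L(f)$, and let $E$ be the unique energy with $m\mathcal N_f(E)=\ell$. Then $f\in\overline{\mathcal O_\ell}$ if and only if the centre bundle at $E$ carries a Lagrangian field of zero drift.

The overall strategy is that of [ABD] and Bochi [Bo]: remove Lyapunov exponents, make the cocycle isometric, and find almost invariant sections. Here this must be done inside the centre bundle, at an exactly prescribed rotation number, and by changing only the potential.

Topological obstructions for whole homotopy classes of cocycles appear in [Bo, DK]. Schrödinger cocycles are null-homotopic, and the obstruction in Theorem B is instead an unstable invariant of the centre bundle, coming from $\pi_4(SU(2))=\mathbb Z/2$.

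## 2. Rotation number, centre bundle and fields

### Windings

Let $Q$ be a Hermitian form of signature $(p,p)$ on a vector space or bundle. A *polarization* is a $Q$-orthogonal splitting $F^+\oplus F^-$ with $\pm Q>0$ on $F^\pm$. It defines the inner product $Q|_{F^+}\oplus(-Q|_{F^-})$. For such inner products, the singular values of a $Q$-isometry come in pairs $\sigma,\sigma^{-1}$. Bundles admit continuous polarizations, and the isomorphism classes of $F^\pm$ do not depend on the choice.

The Lagrangian subspaces are the graphs of unitary maps $s:F^+\to F^-$. For a path $\Lambda_t=\operatorname{graph}s_t$, let $\operatorname{wd}(\Lambda_\cdot)$ be the increment of $\frac1{2\pi}\arg\det(s_0^{-1}s_t)$.

For $g=(g_{ij})\in U(p,p)$ we have
$$\det(g\cdot s)=\det s\;\frac{\det g_{22}}{\det g_{11}}\;\frac{\det(1+g_{22}^{-1}g_{21}s^{-1})}{\det(1+g_{11}^{-1}g_{12}s)},$$
where $\|g_{22}^{-1}g_{21}\|<1$ and $\|g_{11}^{-1}g_{12}\|<1$. Hence applying $g$, or changing the polarization, changes the winding of any path by at most $p$.

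If $g$ belongs to the universal cover and is represented by a path $g_t$, put $\tau(g,\Lambda)=\operatorname{wd}(g_\cdot\Lambda)$. Then $\tau(g'g,\Lambda)=\tau(g',g\Lambda)+\tau(g,\Lambda)$. By homotopy invariance,
$$\tau(g,\Lambda_0)+\operatorname{wd}(g\Lambda_\cdot)=\operatorname{wd}(\Lambda_\cdot)+\tau(g,\Lambda_1).\tag{2}$$
In particular, $\tau(g,\cdot)$ has oscillation at most $p$.

### Cocycles

On $\mathbb C^{2m}$ take $Q(x,y)=\frac12(|x-iy|^2-|x+iy|^2)$, with its evident polarization. Its isometry group $G\cong U(m,m)$ is the Hermitian symplectic group. Let $G_1$ be the subgroup of determinant one. The transfer cocycle at energy $E$ is $A_{f-E}$, where
$$A_f=M\circ f,\qquad M(b)=\begin{pmatrix}-bC^{-1}&-C^*\\C^{-1}&0\end{pmatrix}.$$

Cocycles will carry lifts to the universal cover of $G$. We fix a lift of $M$, and give a perturbation of a lifted cocycle the nearby lift.

For a bounded measurable lifted cocycle $B$, the sequence $\tau(B^n(\theta),\Lambda)$ is additive up to an error $m$. By Kingman's theorem, $\frac1n\tau(B^n(\theta),\Lambda)$ converges almost everywhere to a constant $\rho(B)$, and
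$$\Big|\rho(B)-\frac1n\int\tau(B^n,\Lambda)\,d\mu\Big|\le\frac mn.\tag{3}$$
Thus, on uniformly bounded families, $\rho$ is uniformly continuous for convergence in measure. It is unchanged by conjugacies close to $I$ and by scalar factors close to $1$.

We use three known facts.

**(F1)** $\mathcal N_f$ is continuous, and $\Sigma_f$ is its set of points of increase. Moreover,
$$\mathcal N_f(E-\|g\|)\le\mathcal N_{f+g}(E)\le\mathcal N_f(E+\|g\|).$$
Consequently $\mathcal N_f(E)$ is jointly continuous, and each $\mathcal O_\ell$ is open.

**(F2)** [HP] $E\notin\Sigma_f$ if and only if $A_{f-E}$ is uniformly hyperbolic (UH).

**(F3)** [LW, Theorem 1.7] $m\mathcal N_f(E)+\rho(A_{f-E})\in\mathfrak A$. By continuity and countability, this is a constant $c_0\in\mathfrak A$ independent of $f$ and $E$.

### The centre bundle

Let $A$ be a continuous lifted cocycle that is not UH. Let $q\le m$ be the largest index for which the singular value ratio $\sigma_{q+1}(A^n)/\sigma_q(A^n)$ decays exponentially, uniformly on $\Theta$. Set $q=0$ if there is no such index.

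By Bochi and Gourmelon [BG], this decay is equivalent to a dominated splitting of index $q$. By the symmetry of singular values, $p=m-q\ge1$ and there is a dominated splitting
$$V^u\oplus V^c\oplus V^s$$
with ranks $q,2p,q$.

The bundle $V^u$ is uniformly expanded and $V^s$ is uniformly contracted. Both are isotropic and $Q$-orthogonal to $V^c$, because the relevant values of the invariant form $Q$ are $O(\sigma_{q+1}/\sigma_q)$. The splitting persists and varies continuously under perturbation. By maximality of $q$,

> **(ND)** for $1\le k\le p$, the ratio $\sigma_{k+1}/\sigma_k$ of $A^n|_{V^c}$ does not decay uniformly exponentially.

A *central perturbation* of $A$ is a cocycle $Ae^Y$, where $Y$ is a continuous section of the Lie algebra bundle $\mathfrak u(V^c,Q)$, extended by zero on $V^u\oplus V^s$.

**Lemma 1.** If $B$ is close to $A$, there is a small central perturbation $B'$ with $\rho(B')=\rho(B)$ such that $B'|_{V^c}$ is $Q$-isometrically conjugate to $B|_{V^c_B}$.

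*Proof.* Let $\Pi^i_B$, $i\in\{u,c,s\}$, be the projections of the continued splitting, and put $R=\sum_i\Pi^i_B\Pi^i_A$. The $Q$-adjoint $\sharp$ exchanges $\Pi^u$ and $\Pi^s$ and fixes $\Pi^c$. So $R^\sharp R$ preserves the splitting of $A$.

Therefore $\Psi=R(R^\sharp R)^{-1/2}$ is $G$-valued, is close to $I$, and maps the splitting of $A$ to that of $B$. We can write
$$\Psi(T\cdot)^{-1}B\Psi=Ae^{Y+Y'},$$
where $Y$ acts on $V^c$ and $Y'$ preserves $V^u$ and $V^s$ and vanishes on $V^c$. Put $B'=Ae^Y$.

For a Lagrangian $\Lambda\subset V^c_\theta$, the image of $V^u_\theta\oplus\Lambda$ under the $n$th iterate of $Ae^{Y+tY'}$ does not depend on $t$. The corresponding value of $\tau$ is continuous in $t$ and constant modulo $1$, so it is constant. Hence $\rho(B')=\rho(B)$. ∎

### Fields

Let $B$ be $A$ or a central perturbation of $A$. A *Lagrangian field* for $B$ is a continuous family of Lagrangians $\Lambda(\theta,t)\subset V^c_\theta$, $t\in\mathbb R$, such that
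$$B(\theta)\Lambda(\theta,t+1)=\Lambda(T\theta,t).$$
It is determined by its values for $0\le t\le1$. Its *drift* is
$$\operatorname{dr}\Lambda=\lim_{n\to\infty}\tfrac1n\operatorname{wd}\big(\Lambda(\theta,\cdot)|_{[0,n]}\big).$$
The formula $e^{-tY(\theta)}\Lambda(\theta,t)$, $0\le t\le1$, defines a field for $Be^Y$. We call it the *transported* field.

**Lemma 2.**

(a) The drift exists and is constant almost everywhere, and $\rho(B)+\operatorname{dr}\Lambda\in\mathfrak A$.

(b) Transport preserves $\rho+\operatorname{dr}$.

(c) If a UH cocycle $B$ is sufficiently close to $A$, then $A$ has a field of drift $\rho(B)-\rho(A)$.

*Proof.* Put $\hat\Lambda=V^u\oplus\Lambda$. The windings of $\Lambda$ and $\hat\Lambda$ differ by a bounded amount, as one sees by using a polarization adapted to $V^c$. Set
$$\phi_n(\theta)=\operatorname{wd}\big(\hat\Lambda(\theta,\cdot)|_{[0,n]}\big)+\tau\big(B^n(\theta),\hat\Lambda(\theta,n)\big).$$
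By (2), $\phi_{n+1}=\phi_1+\phi_n\circ T$. Also $e^{2\pi i\phi_1}=\psi\circ T/\psi$, where $\psi(\theta)$ is the determinant of the unitary matrix with graph $\hat\Lambda(\theta,0)$. Thus
$$\rho(B)+\operatorname{dr}\Lambda=\int\phi_1\,d\mu\in\mathfrak A,$$
which proves (a).

Under transport by $\sigma Y$, $0\le\sigma\le1$, this integral varies continuously in a countable set. This proves (b).

For (c), the unstable bundle of $B$ meets $V^c_B$ in an invariant Lagrangian subbundle. So the cocycle $B'$ of Lemma 1 has a field independent of $t$, whose drift is zero. Transport this field to $A$. ∎

**Lemma 3.** Suppose that $A$ is homotopic to a constant and $\rho(A)\in\mathfrak A$. If $p=1$, or $p=m$, or $2p\ge d+1$, then $A$ has a field of zero drift.

*Proof.* Suspend the invariant bundles of $A$ to bundles over $X$, using $A$ as the gluing map. Polarize the suspended centre as $\bar F^+\oplus\bar F^-$. Fields are then exactly the unitary isomorphisms $s:\bar F^+\to\bar F^-$.

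For two fields, $\operatorname{dr}s'-\operatorname{dr}s$ is the mean winding number of $\det(s^{-1}s'):X\to S^1$. Indeed, pull an orbit back to $V^c_\theta$. The polarization then moves by a path $h_t$ of $Q$-isometries. This motion adds a value of $\tau(h_n,\cdot)$ to each of the two windings, and these values differ by at most $p$.

All drifts lie in $\mathfrak A$ by Lemma 2(a). It therefore suffices to prove that $\det\bar F^+\cong\det\bar F^-$, and that every homotopy class of such isomorphisms contains the determinant of some $s$.

Since $A$ is null-homotopic, the suspension of $(\mathbb C^{2m},Q)$ is trivial. The positive and negative parts of $\bar V^u\oplus\bar V^s$ are both isomorphic to its Lagrangian subbundle $\bar V^u$. Hence $\bar F^\pm\oplus\bar V^u\cong\mathbb C^m$, and so
$$\bar F^+\oplus\mathbb C^m\cong\bar F^-\oplus\mathbb C^m.\tag{4}$$
Taking determinants settles the case $p=1$. If $p=m$, both $\bar F^\pm$ are trivial and the assertion is clear.

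Now let $2p\ge d+1$. By multiplying one trivial summand by a function, choose a unitary isomorphism (4) with any prescribed determinant.

For $j\ge1$, the fibres of the unit sphere bundle of $\bar F^-\oplus\mathbb C^j$ have dimension at least $2p+1\ge\dim(X\times[0,1])$. Maps into such spheres extend from closed subsets. Applying this over a finite closed trivializing cover shows that any two unit sections are homotopic.

We can therefore deform the isomorphism until it fixes the last basis vector, and then cancel that summand. After $m$ steps we obtain $s$, with determinant in the prescribed homotopy class. ∎

## 3. From cocycles to potentials

Call $(b_0,\dots,b_{N-1})\in\mathrm{Her}_m^N$ *regular* if the map
$$\Phi_N(b)=M(b_{N-1})\cdots M(b_0)\in G_1M(0)^N$$
is a submersion at that point. A tuple containing a regular consecutive subtuple is regular.

Call $f$ *controllable* if $(f(T^j\theta_0))_{0\le j<N}$ is regular for some $\theta_0$ and $N$. The next lemma is a matrix version of the projection lemma of [ABD].

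**Lemma 4.** Let $f$ be controllable. For every continuous $G$-valued $B$ close to $A_f$, there are continuous $f'\in\mathcal P$, $\Psi:\Theta\to G$ and $\zeta:\Theta\to S^1$ with
$$A_{f'}=\zeta\,\Psi(T\cdot)^{-1}B\Psi.$$
Moreover, $(f',\Psi,\zeta)\to(f,I,1)$ as $B\to A_f$.

*Proof.* Write $A=A_f$. After multiplying by a scalar function, assume $\det B=\det A$.

Choose a small compact neighbourhood $D$ of $\theta_0$ with $D,\dots,T^ND$ disjoint. The implicit function theorem gives a continuous map $\beta(\theta,g)$, defined for $\theta\in D$ and $g\in G_1$ near $I$, such that
$$\Phi_N(\beta(\theta,g))=A^N(\theta)g,\qquad\beta(\theta,I)=(f(T^j\theta))_j.$$

Let $\chi:\Theta\to[0,1]$ be continuous, equal to $1$ outside $\operatorname{int}D$ and to $0$ near $\theta_0$. Starting from $\Psi_0=I$, define
$$\Psi_{i+1}(T\theta)=\exp\big(\chi(\theta)\log(B(\theta)\Psi_i(\theta)A(\theta)^{-1})\big).$$
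Every backward orbit meets $\{\chi=0\}$ in bounded time. So the recursion stabilizes after a fixed number of steps, at some $\Psi$ close to $I$. Then $B'=\Psi(T\cdot)^{-1}B\Psi$ has the form $Ag$, with $g=I$ outside $\operatorname{int}D$.

Set $f'(T^j\theta)=\beta_j(\theta,g(\theta))$ for $\theta\in D$ and $0\le j<N$, and set $f'=f$ elsewhere. The cocycles $B'$ and $A_{f'}$ agree off the tower over $\operatorname{int}D$, and have the same $N$-step products on $D$. They are therefore conjugate by
$$\Psi'(T^j\theta)=B'^{\,j}(\theta)A_{f'}^j(\theta)^{-1}\quad(\theta\in D,\ 0\le j<N),\qquad\Psi'=I\text{ elsewhere}.\tag{5}$$
This proves the lemma. ∎

**Lemma 5.**

(a) There is $b_*\in\mathrm{Her}_m$ such that $a=M(b_*)$ has bounded powers. If $C$ is normal, one can take $b_*=0$.

(b) For any such $b_*$, there are $N$ and a path $\beta(t)\in\mathrm{Her}_m^N$ with $\beta(0)=(b_*,\dots,b_*)$ and $\Phi_N(\beta(t))=a^N$, such that $\beta(t)$ is regular for all small $t>0$.

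*Proof.* (a) For small $c>0$, put $R=(C^*C-c)^{1/2}$, $R'=(CC^*-c)^{1/2}$ and $b_*=R+R'$. Since $CR=R'C$,
$$|Cu_{n+1}+R'u_n|^2+c|u_n|^2=|Ru_{n+1}+C^*u_n|^2+c|u_{n+1}|^2.$$
If $Cu_{n+2}+b_*u_{n+1}+C^*u_n=0$, the right side equals the left side with $n$ replaced by $n+1$. So $a$ preserves a positive definite form. If $C$ is normal, then $M(0)^2$ is unitary.

(b) The idea resembles Coron's return method in control theory. Write $M(b_*+x)=e^{\nu(x)}a$, where
$$\nu(x)=\begin{pmatrix}0&-x\\0&0\end{pmatrix},$$
and put $\mathfrak n_j=\operatorname{Ad}_a^j\nu(\mathrm{Her}_m)$.

The abelian algebras $\mathfrak n_0$ and $\mathfrak n_{-1}$ are the upper and lower off-diagonal parts of $\mathfrak g_1=\operatorname{Lie}G_1$. Their brackets span its block diagonal part, because products of two Hermitian matrices span the matrices of real trace.

Let $\mathfrak h=\sum_{j\in\mathbb Z}\mathfrak n_j$. Choose a complement $\mathfrak k$ in $\mathfrak g_1$, and let $\pi_1,\pi_2$ be the projections onto $\mathfrak h,\mathfrak k$. Make $\mathfrak h\oplus\mathfrak k$ a nilpotent group by
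$$(U,W)(U',W')=\big(U+U',\,W+W'+\tfrac12\pi_2[U,U']\big).$$
The subgroups $\mathfrak n_j\times0$ generate this group. By Sard's theorem, one of the countably many product maps
$$P(x_1,\dots,x_k)=\prod_{i=1}^k\big(\operatorname{Ad}_a^{j_i}\nu(x_i),0\big)$$
has a regular point. Appending the inverse word gives a product map with a regular zero $x^*$.

Arbitrarily large powers of $a$ are arbitrarily close to $I$, and regular zeros persist under $C^1$-small perturbations. We may therefore increase the $j_i$ so that $0\le j_1<\dots<j_k$.

By the Baker–Campbell–Hausdorff formula,
$$F(t,x)=(t^{-1}\pi_1+t^{-2}\pi_2)\log\prod_i\exp\big(t\operatorname{Ad}_a^{j_i}\nu(x_i)\big)$$
extends smoothly to $t=0$, with $F(0,\cdot)=P$. The implicit function theorem gives regular zeros $x(t)$ of $F(t,\cdot)$ with $x(0)=x^*$.

Take $N=j_k+1$. Let $\beta(t)$ have the entry $b_*+tx_i(t)$ at position $N-1-j_i$, and $b_*$ elsewhere. The product in the last display, evaluated at $x(t)$, is $\Phi_N(\beta(t))a^{-N}$. This proves (b). ∎

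**Lemma 6.** There is an open dense set $\mathcal R\subset\mathcal P$ such that $f-E$ is controllable whenever $f\in\mathcal R$ and $E\in\Sigma_f$.

*Proof.* By Lemma 5, for some $N$ the non-regular tuples form a proper real algebraic subset of $\mathrm{Her}_m^N$. If $b$ is regular, then $(b_j-E)_j$ is regular for all but finitely many $E$. For a dense set of $b'$, the tuple $(b'_j-E)_j$ is regular at those exceptional values. Thus a dense set of $2N$-tuples remains regular after subtracting any real $E$.

Fix $\theta_0$. Let $\mathcal R$ consist of those $f$ for which $(f(T^j\theta_0)-E)_{0\le j<2N}$ is regular for all $|E|\le\|f\|+2\|C\|$. This set is dense by the above, and open by compactness. ∎

## 4. Making the centre isometric at a fixed rotation number

Call $A$ *unlocked* if $\rho$ takes values both above and below $\rho(A)$ in every neighbourhood of $A$.

**Proposition 7.** An unlocked, non-UH cocycle $A$ has arbitrarily small central perturbations $B$ such that $\rho(B)=\rho(A)$ and $B$ preserves a continuous polarization of $V^c$.

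*Proof.* Fix a small $\varepsilon>0$ and a background polarization of $V^c$. Norms, iterates and exponents in this proof refer to $V^c$.

Let $\mathcal Y$ be the set of *measurable* sections $Y$ of $\mathfrak u(V^c,Q)$ with $\|Y\|\le\varepsilon$. Let $\lambda_1\ge\dots\ge\lambda_{2p}$ be the Lyapunov exponents of $Ae^Y$, which are symmetric about zero. Put
$$L_k=\lambda_1+\dots+\lambda_k,\qquad\Delta_k=\lambda_k-\lambda_{k+1}.$$
Since $L_k=\inf_n\frac1n\int\log\|\wedge^k(Ae^Y)^n\|\,d\mu$, it is upper semicontinuous on $\mathcal Y$ for convergence in measure.

Steps 1 and 2 adapt the argument of Bochi and Viana [BV] to $U(p,p)$. This group is not transitive on directions, so we work inside the null cone.

**Step 1.** *For each $1\le k\le p$ there is $n_0$ with the following property. Given $\theta$ and isotropic $k$-planes $S\subset V^c_\theta$ and $S'\subset V^c_{T^{n_0}\theta}$, there are $Y_j$ of norm at most $\varepsilon$ such that*
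$$g=A(T^{n_0-1}\theta)e^{Y_{n_0-1}}\cdots A(\theta)e^{Y_0}\quad\text{satisfies}\quad gS\cap S'^\perp\ne0.$$
Here $\perp$ refers to $Q$.

The group $U(p)\times U(p)$ is transitive on unit null vectors. So there is $\eta\in(0,1)$ such that any two real null lines whose angle has sine at most $\eta$ are related by some $e^Y$ with $\|Y\|\le\varepsilon$. Call this an allowed jump.

By (ND), for some $n\ge1$ the inequality
$$\frac{\sigma_{k+1}(A^n(\theta))}{\sigma_k(A^n(\theta))}>\sqrt{2p}\,\eta^{-2}(1+\eta^2)^{1-n}\tag{6}$$
holds on a nonempty open set. Every orbit enters this set in bounded time. By padding with $Y_j=0$, it suffices to treat a point satisfying (6), using jumps at times $0,\dots,n$. Pull $S'$ back to $V^c_\theta$ by $A$.

Choose a unit vector $v\in S$ with $|A^nv|\le\sigma_k$. The space $S'^\perp$ has codimension $k$ and has an orthonormal basis of null vectors. Indeed, in suitable orthonormal bases $e_i^\pm$ of $F^\pm$, it is spanned by the vectors $e_i^++e_i^-$ for $i\le p$ and $e_i^+-e_i^-$ for $k<i\le p$. So it contains a unit null vector $w$ with $|A^nw|\ge\sigma_{k+1}/\sqrt{2p}$.

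Multiply $w$ by a phase so that $\operatorname{Re}Q(v,w)=0$. Then all real combinations of $v_j=A^jv$ and $w_j=A^jw$ are null.

If the sine of the angle between $\mathbb Rv_j$ and $\mathbb Rw_j$ is at most $\eta$ for some $j\le n$, a single jump suffices. Otherwise put $t_j=\eta(1+\eta^2)^j$ and make the following jumps between real lines.

- At time $0$, jump from $v$ to $v+t_0w$.
- At time $0<j<n$, jump from $v_j+t_{j-1}w_j$ to $v_j+t_jw_j$. This is allowed because $\eta^2t_{j-1}|w_j|\le\eta|v_j+t_{j-1}w_j|$.
- At time $n$, jump from $v_n+t_{n-1}w_n$ to $w_n$. This is allowed because (6) gives $|v_n|\le\eta t_{n-1}|w_n|$.

This proves Step 1. The $Y_j$ can be chosen to depend measurably on $(\theta,S,S')$, because the condition on them is closed and they range over a compact set.

**Step 2.** *Given $Y\in\mathcal Y$, $k\le p$ and $\delta>0$, there is $Y'\in\mathcal Y$ with*
$$\mu\{Y'\ne Y\}<\delta,\qquad L_k(Y')<L_k(Y)-\tfrac12\Delta_k(Y)+\delta.$$

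Assume $\Delta_k>0$ and put $B=Ae^Y$. Let $S$ and $S'$ be the Oseledets bundles of the top $k$ and bottom $k$ exponents. Invariance of $Q$ shows that both are isotropic, and that $S'^\perp$ is the bundle of the bottom $2p-k$ exponents.

The line $\wedge^kS$ has the invariant complement $W=S'^\perp\wedge(\wedge^{k-1}V^c)$, on which the top exponent is $L_k-\Delta_k$.

Consider an orbit segment of length $N=2n+n_0$ starting at $\theta$, and put $\theta'=T^{n+n_0}\theta$. Replace its middle $n_0$ matrices by those of Step 1. The new middle product maps $\wedge^kS$ into $W$. So the $k$th exterior power of the whole new product has norm at most
$$c(\theta)\Big(\|\wedge^kB^n(\theta')|_W\|\,\|\wedge^kB^n(\theta)\|+\|\wedge^kB^n(\theta')\|\,\|\wedge^kB^n(\theta)|_W\|\Big),$$
where $c(\theta)<\infty$ does not depend on $n$.

Fix $\delta'>0$. By Oseledets' theorem and invariance of $\mu$, this bound is at most $\exp\big(N(L_k-\frac12\Delta_k+\delta')\big)$ on a set whose measure tends to $1$ as $n\to\infty$.

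The strong Rokhlin lemma allows the base of a tower to be chosen independent of a given finite partition. For large $n$ it therefore gives a tower of height $N$ and measure greater than $1-\delta'$, with base inside this set. Make the replacement on each column.

The modified set has measure at most $n_0/N$. Cutting orbits into passages through the tower and single steps gives $L_k(Y')\le L_k-\frac12\Delta_k+O(\delta')$. This proves Step 2.

**Step 3: small exponents on both sides of $r=\rho(A)$.** By unlockedness and Lemma 1, there are open intervals $I_\pm$ with $\sup I_-<r<\inf I_+$ such that both sets
$$\mathcal Y_\pm=\{Y\in\mathcal Y:\rho(Ae^Y)\in I_\pm\}$$
are nonempty. These sets are open for convergence in measure. The intervals remain fixed from now on.

Choose $Y\in\mathcal Y_\pm$ at which $\sum_{k\le p}L_k$ is within $\delta'$ of its infimum over $\mathcal Y_\pm$. Step 2 and upper semicontinuity force $\Delta_k\le2\delta'$ for every $k\le p$. Hence $\lambda_1\le2p\delta'$.

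By Lusin's theorem, continuous sections are dense in $\mathcal Y$ for convergence in measure. So for every $\delta>0$ there are *continuous* $Y_\pm\in\mathcal Y_\pm$ with $\lambda_1(Y_\pm)<\delta$.

**Step 4: a path with small exponents.** Choose $n$ such that $\frac1n\int\log\|(Ae^{Y_\pm})^n\|\,d\mu<\delta$ for both signs. Take a Rokhlin tower of height $N\gg n$, with compact base $D$ and measure close to $1$. By Tietze's theorem, choose a continuous $\omega:\Theta\to[0,N-1]$ equal to $j$ on $T^jD$. For $0\le t\le1$ put
$$\chi_t=\min(1,\max(0,Nt-\omega)),\qquad B_t=A\exp\big((1-\chi_t)Y_-+\chi_tY_+\big).$$
This path joins $Ae^{Y_-}$ to $Ae^{Y_+}$.

Outside a set whose measure is small uniformly in $t$, the function $\chi_t$ is identically $0$ or identically $1$ along the next $n$ iterates. Since all the logarithms of norms are nonnegative, we obtain
$$\sup_t\frac1n\int\log\|B_t^n\|\,d\mu<3\delta.$$
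Subadditivity, unique ergodicity and compactness of the path now give
$$\|B_t^j(\theta)\|\le\mathrm{const}\cdot e^{3\delta|j|}\qquad\text{for all }t,\ \theta\text{ and }j\in\mathbb Z.$$

**Step 5: an invariant polarization along the path.** This is a $Q$-preserving version of the construction of Bochi and Navas [BN]. Everything below depends continuously on $t$, which we suppress.

Put $\gamma=4\delta$ and
$$h=\sum_{j\in\mathbb Z}e^{-2\gamma|j|}(B^j)^*B^j.$$
Then
$$e^{-2\gamma}h\le B^*(h\circ T)B\le e^{2\gamma}h.\tag{7}$$
Write $Q(v,w)=\langle v,Jw\rangle$, where $J=J^*=J^{-1}$. Since $B$ preserves $Q$, the operator $Jh^{-1}J$ also satisfies (7).

Let $P$ be the geometric mean of $h$ and $Jh^{-1}J$. The geometric mean is symmetric, monotone and homogeneous, and it commutes with inversion and congruences [Bh, Chapter 4]. Hence $P$ satisfies (7) and $PJP=J$. The eigenspaces of the involution $JP$ form a polarization, with inner product $\langle\cdot,P\cdot\rangle$.

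Put $P'=B^*(P\circ T)B$ and $g=P'^{-1/2}P^{1/2}$. The positive operators $P$ and $P'$ preserve $Q$. So do their square roots, and hence so does $g$. Since $g^*P'g=P$, the cocycle $Bg$ preserves the polarization.

By (7), $e^{-2\gamma}\le g^*g\le e^{2\gamma}$. Also, $g$ has positive eigenvalues, being a product of two positive operators. The only unitary matrix with nonnegative eigenvalues is $I$. By compactness, $\|g-I\|\to0$ uniformly as $\delta\to0$.

For small $\delta$, uniform continuity of $\rho$ gives $\rho(B_0g_0)<r<\rho(B_1g_1)$. Thus $\rho(B_tg_t)=r$ for some $t$. This cocycle is $O(\varepsilon)$-close to $A$. ∎

## 5. From an isometric centre to hyperbolicity

We use the following theorem of Calder and Siegel [CS], also stated in [Bo, §3.1]. Give $SU(p)$ a bi-invariant metric.

> **(CS)** For each $k$ there is a constant such that every null-homotopic map from a compact polyhedron of dimension at most $k$ to $SU(p)$ has a homotopy to $I$ whose tracks all have length bounded by that constant.

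The same holds for compact metric spaces of dimension at most $k$, after increasing the constant by $1$. Such a space is an inverse limit of polyhedra of dimension at most $k$. A null-homotopic map is then uniformly close to one factoring through a null-homotopic map on one of these polyhedra.

For diffeomorphisms of manifolds, the next lemma is essentially a case of [Bo, Theorem 2], where (CS) was first used for this purpose. We give a proof for homeomorphisms.

**Lemma 8.** Let $B^\pm$ be unitary cocycles on Hermitian bundles $F^\pm$ of rank $p$, and assume $d<\infty$ or $p=1$. Suppose there are unitary maps $s(\theta,t):F^+_\theta\to F^-_\theta$, continuous in $(\theta,t)$, with
$$s(\theta,t+1)=B^-(\theta)^{-1}s(T\theta,t)B^+(\theta),\qquad\det\big(s(\theta,0)^{-1}s(\theta,t)\big)=1.\tag{8}$$
Then there are continuous unitary maps $u:F^+\to F^-$ for which
$$u(\theta)^{-1}B^-(\theta)^{-1}u(T\theta)B^+(\theta)$$
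has determinant one and is uniformly as close to $I$ as we wish.

*Proof.* If $p=1$, take $u=s(\cdot,0)$. Now assume $d<\infty$.

Regard solutions of (8) as sections over $X$. Let $|s|(\theta,t)$ denote the length of $s(\theta,\cdot)$ on $[0,t]$, taken negative when $t<0$. Geodesic interpolation at the times $\frac1K\mathbb Z$, with $K$ a large integer, preserves (8). It makes $|s|$ finite and continuous, and it does not increase lengths between integer times. We call this *smoothing*.

Let $b$ be one plus twice the constant in (CS) for dimension $d+1$. Given $N$, choose a closed set $Z\subset\Theta$ with nonempty interior, over which $F^+$ is trivial, and whose return times are at least $N$. Put $Z_n=Z\cap T^{-n}Z$.

We claim that for each $n$ there is a solution of (8) with
$$|s|(z,k)\le b(2k/N-1)\qquad(z\in Z_k,\ 1\le k\le n).\tag{9}$$
This is vacuous for $n<N$. Let $n\ge N$, assume the claim for $n-1$, and smooth $s$.

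Let $Z'_n\subset Z_n$ be the closed set of points that also return before time $n$. Splitting at an earlier return gives $|s|(z,n)\le b(2n/N-2)$ on $Z'_n$.

The map $(z,\sigma)\mapsto s(z,\sigma n)^{-1}s(z,n)$ from $Z_n\times[0,1]$ to $SU(p)$ equals $I$ at $\sigma=1$, so it is null-homotopic. Apply (CS) to obtain a continuous family of paths $c(z,\sigma,\cdot)$ from $I$ to its values. Multiply these paths pointwise on the left by $c(z,1,\cdot)^{-1}$. They then have length at most $b-1$, and $c(z,1,\cdot)\equiv I$.

Choose a continuous $\sigma:Z_n\to[0,1]$ that equals $1$ on $Z'_n$ and equals $0$ wherever $|s|(z,n)\ge b(2n/N-2)+1$. Put
$$s'(z,t)=s(z,\sigma(z)t)\,c(z,\sigma(z),t/n),\qquad0\le t\le n.$$
This path has the same endpoints as $s(z,\cdot)$ and has length at most $b(2n/N-1)$. It agrees with $s(z,\cdot)$ when $z\in Z'_n$.

Only the interiors of the first-return excursions of length $n$ have been changed, and these are pairwise disjoint in $X$. So $s'$, together with $s$ on the shorter excursions, defines a continuous section over the compact image $X_n\subset X$ of $\bigsqcup_{k\le n}Z_k\times[0,k]$.

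Deforming $\sigma$ to $1$ joins $s^{-1}s'$ to $I$ through special unitary sections over $X_n$. Thus $s^{-1}s'$ is a finite product of exponentials of traceless skew-Hermitian sections. Extend these sections to $X$ by Tietze's theorem. This extends $s'$ to $X$ and proves the claim.

Return times to $Z$ are bounded by minimality. Take $n$ to be their maximum, and smooth once more. Then $|s|(\theta,k)\le2bk/N+O(1)$ uniformly in $\theta$.

The function $a(\theta,t)=|s|(\theta,t)+t/N$ is an increasing homeomorphism of $\mathbb R$ in $t$. It satisfies $a(\theta,t+1)=a(\theta,1)+a(T\theta,t)$. For large $k$, define a continuous function $\xi$ by
$$a(\theta,\xi(\theta))=\frac1k\sum_{j=0}^{k-1}a(\theta,j).$$
Then
$$0<a(\theta,1+\xi(T\theta))-a(\theta,\xi(\theta))=\frac{a(\theta,k)}k\le\frac{2b+2}N.$$
Since $N$ is arbitrary, $u(\theta)=s(\theta,\xi(\theta))$ has the required properties. ∎

**Proposition 9.** Let $A$ be unlocked and not UH, and assume $d<\infty$ or $p=1$. If $A$ has a field of zero drift, then $A$ is a limit of UH cocycles with rotation number $\rho(A)$.

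*Proof.* Take $B$ from Proposition 7, and write $B|_{V^c}=B^+\oplus B^-$ in its invariant polarization. By Lemma 2(b), the transported field has zero drift. Write it as the graph of $s(\theta,t)$.

The polarization is now fixed. We make three further central perturbations, each arbitrarily small. Each keeps the drift of some field equal to zero, so by Lemma 2(b) each preserves $\rho$.

*First perturbation.* Let $\omega(\theta)$ be the winding of $s(\theta,\cdot)$ on $[0,1]$. Its integral is the drift, which is zero. By unique ergodicity, there is a continuous $v$ such that $\omega'=\omega+v\circ T-v$ is uniformly small. For $0\le t\le1$, multiply $s(\theta,t)$ by
$$\exp\big(2\pi i[(1-t)v(\theta)+tv(T\theta)]/p\big).$$
The result is a field with winding $\omega'$ on $[0,1]$, and hence with zero drift.

Replace $B^-$ by $B^-e^{2\pi i\omega'/p}$. The transported field has winding zero on $[0,1]$ for every $\theta$. After multiplication by a scalar function equal to $1$ at $t=0$ and $t=1$, it satisfies (8).

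*Second perturbation.* Lemma 8 gives a unitary $u$ and a small traceless skew-Hermitian $Y$ with
$$u(T\theta)B^+(\theta)e^{Y(\theta)}=B^-(\theta)u(\theta).$$
Replace $B^+$ by $B^+e^Y$. The transported field $se^{tY}$ still has zero winding. The graphs $\Gamma_\pm$ of $\pm u$ are now transverse invariant Lagrangian subbundles of $V^c$, on which the cocycle is isometric.

*Third perturbation.* Multiply by $e^{\pm\kappa}$ on $\Gamma_\pm$, with $\kappa>0$ small. This preserves $Q$ and the constant field $\Gamma_+$. The resulting cocycle is UH, with unstable bundle $V^u\oplus\Gamma_+$ and stable bundle $V^s\oplus\Gamma_-$. ∎

## 6. Proofs of Theorems C and A

**Proof of Theorem C.** Take $\mathcal R$ from Lemma 6. By (F1), the energy $E$ is unique and lies in $\Sigma_f$. By (F2) and (F3), the cocycle $A=A_{f-E}$ is not UH, is unlocked, and has $\rho(A)=c_0-\ell$.

Suppose $A$ has a field of zero drift. Proposition 9 and Lemma 4 give potentials $f'$ arbitrarily close to $f$ such that $A_{f'-E}$ is UH with rotation number $c_0-\ell$. By (F2) and (F3), $f'\in\mathcal O_\ell$.

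Conversely, suppose $f_n\to f$, and that $E_n\notin\Sigma_{f_n}$ has label $\ell$. By (F1) and uniqueness of $E$, we have $E_n\to E$. The cocycles $A_{f_n-E_n}$ are UH, converge to $A$, and have rotation number $\rho(A)$. Lemma 2(c) gives a field of zero drift. ∎

**Proof of Theorem A.** Let $\ell\in\mathfrak A\cap(0,m)$ and $f\in\mathcal R\setminus\mathcal O_\ell$. The cocycle $A$ above is null-homotopic, and $\rho(A)=c_0-\ell\in\mathfrak A$.

If $m\le2$, then $p=1$ or $p=m$. If $d\le3$, then $p=1$ or $2p\ge d+1$. In either case, Lemma 3 and Theorem C give $f\in\overline{\mathcal O_\ell}$.

So each of the countably many open sets $\mathcal O_\ell$ is dense. The labels $0$ and $m$ always occur. Baire's theorem and (1) finish the proof. ∎

The same argument gives information for every $m$ and every finite $d$. A generic $f$ lies in $\mathcal R$ and avoids all the boundaries $\partial\mathcal O_\ell$. For such $f$, an allowed label is missing only when the centre has no field of zero drift. By Lemma 3, this forces $2\le p\le\min(m-1,d/2)$.

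## 7. Proof of Theorem B

Let $T\theta=\theta+\alpha$ on $\mathbb T^d$, with $d\ge4$ and $m\ge3$. We use the classical facts that $\pi_4(SU(2))=\mathbb Z/2$ and $\pi_4(SU(m))=0$ for $m\ge3$.

**Step 1: an unstable homotopy class.** Let $K$ be the composition
$$\mathbb T^d\to\mathbb T^4\to S^4\to SU(2).$$
The first map is a coordinate projection. The second collapses the 3-skeleton, which is the set where some coordinate vanishes. The third is a based generator of $\pi_4(SU(2))$. Then $K\oplus I_{m-2}$ is null-homotopic in $SU(m)$.

However, $K$ is not null-homotopic in $U(2)$. Suppose it were. Restricting to $\mathbb T^4$ and retracting $U(2)$ onto $SU(2)$ gives a homotopy $K_t$ from $K$ to $I$. For $i=1,\dots,4$ in turn, replace $K_t(\theta)$ by $K_t(\theta)K_t(\theta|_{\theta_i=0})^{-1}$. The endpoints are unchanged, and the resulting homotopy equals $I$ on the 3-skeleton. It descends to a null-homotopy of the generator, which is a contradiction.

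**Step 2: a robustly non-hyperbolic model.** In polarized coordinates, split $\mathbb C^{2m}$ into summands of signatures $(2,2)$ and $(m-2,m-2)$. For $\kappa\ge0$ put
$$B_\kappa(\theta)=\begin{pmatrix}K(\theta)&0\\0&I_2\end{pmatrix}\oplus\exp\begin{pmatrix}0&\kappa I_{m-2}\\\kappa I_{m-2}&0\end{pmatrix}.$$
This cocycle is null-homotopic in $G$, so it has a lift. For $\kappa>0$, its centre bundle is the first summand.

A field for $B_\kappa$ would give a map $s:\mathbb T^d\to U(2)$ homotopic to $(s\circ T)K$. Since $T$ is homotopic to the identity, $K$ would then be null-homotopic. So there is no field. By Lemma 2(c),
$$B_\kappa\notin\overline{\mathrm{UH}}\qquad(\kappa>0).\tag{10}$$
This property is invariant under continuous conjugacies and unimodular scalar factors.

**Step 3: conjugates of the models accumulate at a constant.** Apply Lemma 8 with $B^+=K\oplus I_{m-2}$ and $B^-=I_m$. The null-homotopy in $SU(m)$ supplies a solution of (8). We obtain conjugates of $B_0$ arbitrarily close to $I$. Taking $\kappa>0$ small gives conjugates of $B_\kappa$ arbitrarily close to $I$.

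Let $a=M(b_*)$ be as in Lemma 5. Since it has bounded powers, it is conjugate in $G$ to a diagonal unitary matrix.

Conjugation by the unitary map $\operatorname{diag}(e^{2\pi i\langle k_j,\theta\rangle})$, with $k_j\in\mathbb Z^d$, preserves distances between cocycles. It takes the constant cocycle $I$ to $\operatorname{diag}(e^{2\pi i\langle k_j,\alpha\rangle})$, and these matrices are dense among diagonal unitary matrices. Hence the constant cocycle $a$ is a limit of conjugates of models $B_\kappa$ with $\kappa>0$.

**Step 4: realization by a potential.** Take $N$ and $\beta$ from Lemma 5(b). Let $D$ be a closed ball with $D,\dots,T^ND$ disjoint. Let $\chi\ge0$ be a small nonzero continuous function supported in $\operatorname{int}D$. Define
$$f_0(T^j\theta)=\beta_j(\chi(\theta))\quad(\theta\in D,\ 0\le j<N),\qquad f_0=b_*\text{ elsewhere}.$$
Then $f_0$ is controllable and as close to $b_*$ as we wish. Formula (5) shows that $A_{f_0}$ is conjugate to $a$.

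By Step 3 and (10), $A_{f_0}$ is a limit of cocycles outside $\overline{\mathrm{UH}}$. Lemma 4 gives $f_1$ arbitrarily close to $f_0$ with $A_{f_1}\notin\overline{\mathrm{UH}}$. By (F2), there is $\eta>0$ such that
$$[-\eta,\eta]\subset\Sigma_f\qquad\text{whenever }\|f-f_1\|<\eta.$$
If $C$ is normal, take $b_*=0$. ∎

**Proof of the Corollary.** For a minimal translation, $\mathfrak A=\mathbb Z+\mathbb Z^d\cdot\alpha$ is dense in $\mathbb R$. If $\Sigma_f$ contains an interval, then $\mathcal N_f$ is strictly increasing there, so infinitely many allowed labels are missing. Also, $\Sigma_f$ has no isolated points, because $\mathcal N_f$ is continuous. Thus statement 1 implies statement 2. Theorem B shows that 2 implies 3, and Theorem A shows that 3 implies 1. ∎

## References

[ABD] A. Avila, J. Bochi, D. Damanik, *Opening gaps in the spectrum of strictly ergodic Schrödinger operators*, J. Eur. Math. Soc. 14 (2012).

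[BS] R. Band, G. Sofer, *Johnson–Schwartzman gap labelling for metric and discrete decorated graphs*, arXiv:2604.08496.

[Bh] R. Bhatia, *Positive Definite Matrices*, Princeton University Press, 2007.

[Bo] J. Bochi, *Cocycles of isometries and denseness of domination*, arXiv:1408.3859.

[BG] J. Bochi, N. Gourmelon, *Some characterizations of domination*, Math. Z. 263 (2009).

[BN] J. Bochi, A. Navas, *Almost reduction and perturbation of matrix cocycles*, arXiv:1301.5464.

[BV] J. Bochi, M. Viana, *The Lyapunov exponents of generic volume-preserving and symplectic maps*, Ann. of Math. 161 (2005).

[CS] A. Calder, J. Siegel, *On the width of homotopies*, Topology 19 (1980).

[DL] D. Damanik, L. Li, *Opening gaps in the spectrum of strictly ergodic Jacobi and CMV matrices*, arXiv:2404.03864.

[DK] P. Duarte, S. Klein, *Topological obstructions to dominated splitting for ergodic translations on the higher dimensional torus*, arXiv:1704.03036.

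[HP] A. Haro, J. Puig, *A Thouless formula and Aubry duality for long-range Schrödinger skew-products*, Nonlinearity 26 (2013).

[J] R. Johnson, *Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients*, J. Differential Equations 61 (1986).

[LW] X. Li, L. Wu, *The fibered rotation number for ergodic symplectic cocycles and its applications: I. Gap Labelling Theorem*, arXiv preprint, March 2025.

[LXZ] X. Li, D. Xu, Q. Zhou, *Monotonicity, global symplectification and the stability of Dry Ten Martini Problem*, arXiv:2601.02222.

[WY] X. Wang, J. You, *Admissible Fourier lengths, KAM reducibility, and spectral applications*, arXiv:2609.11025.
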